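# Three Stack Blocks Suffice: Undecidable Coverability for One-Dimensional Pushdown VASS with Resets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmitz and Zetzsche proved that coverability is undecidable for pushdown automata with one resettable counter. Their reduction stores an entire instruction sequence on the stack. We show that the problem remains undecidable when the stack consists of at most three unary blocks, that is, when its contents lie in ⊥a\*b\*c\*. This holds even for one fixed system, if the initial configuration is the input. The proof simulates register machines by strictly increasing maps on ℕ. We also determine decidability for all other numbers of counters, resettable counters and blocks, with one exception: one resettable counter, no other counter, and two blocks. We show that this case contains an orbit problem related to Mahler's 3/2 problem.

## 1. Introduction

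### The model

A *system* (a pushdown VASS with resets) of dimension d is a finite automaton equipped with a stack and d counters over ℕ. Each transition is labelled by ε or by one of the following instructions:

- γ pushes the symbol γ;
- γ⁻¹ pops γ, and is possible only if γ is on top;
- +ₓ increments counter x;
- −ₓ decrements x, and is possible only if x > 0;
- resetₓ sets x to 0.

There are no zero tests on counters. A counter x is *resettable* if resetₓ occurs in the system. In dimension one we omit the subscripts.

A configuration (q, w, n) consists of a state, a stack word with its top on the right, and a vector n ∈ ℕᵈ. A state t is *coverable* from a configuration if some run from that configuration ends in state t. The *coverability problem* asks, given a system and states s and t, whether t is coverable from (s, ε, 0).

Let

$$B_k=\{\varepsilon\}\cup \#a^*\cup(\#a^*)^2\cup\dots\cup(\#a^*)^k .$$

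A system is a *k-block system* if every stack reachable from (s, ε) lies in $B_k$, even when all counter instructions are ignored. Such a stack holds at most k numbers in unary, and only the last one is accessible.

Equivalently, one may use stacks in $\bot a_1^*\cdots a_k^*$. The number of the current block is then kept in the control state, and the top symbol shows whether that block is empty.

### Previously known results

Without resets, coverability in dimension one is decidable (Leroux, Sutre and Totzke [9]). So is reachability (Bizière and Czerwiński [2]), and Guttenberg, Keskin and Meyer [8] have since shown reachability decidable in every dimension. With resets but no stack, coverability is decidable; see [5].

With both resets and a stack, the best results known to us are these.

- One block is the same as one counter with zero tests. Coverability for one-dimensional one-block systems is decidable, by Finkel and Sutre [7]. Finkel, Leroux and Sutre [6] showed that their reachability relation is effectively Presburger-definable.
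- Coverability is undecidable for Petri nets with two reset arcs and one inhibitor arc (Akshay, Chakraborty, Das, Jagannath and Sandeep [1]).
- Coverability is undecidable in dimension one with an unrestricted stack (Schmitz and Zetzsche [14]).

The reduction in [14] uses stacks ⊥w#aⁿ, where w lists every instruction simulated so far. It gives no bound on the number of blocks. To our knowledge, undecidability in dimension one was not known for any fixed number of blocks.

### New results

**Theorem 1.**

(a) Coverability is undecidable for one-dimensional three-block systems.

(b) There is a single one-dimensional three-block system, with states q and t, for which the following is undecidable: given h, n ∈ ℕ, is t coverable from (q, #aʰ, n)?

Part (a) strengthens the main theorem of [14]. It uses the same stack alphabet as the decidable case of Finkel and Sutre, but allows the marker # to occur three times instead of once. In part (b), h must belong to the input, because for fixed h the set of suitable n is upward closed.

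Theorem 1 is the main step in the following classification.

**Theorem 2.** Fix d ≥ r ≥ 1 and k ≥ 1, with (d, r, k) ≠ (1, 1, 2). Coverability for d-dimensional k-block systems with at most r resettable counters is decidable if and only if r = k = 1.

| | k = 1 | k = 2 | k ≥ 3 |
|---|---|---|---|
| d = r = 1 | decidable [7] | open | **undecidable** |
| d ≥ 2, r = 1 | **decidable** | **undecidable** | **undecidable** |
| r ≥ 2 | undecidable (cf. [1]) | undecidable | undecidable |

The bold entries are, to our knowledge, new. We do not settle the open entry, but we show what an algorithm for it would have to solve.

**Proposition 3.** Given integers p > q ≥ 1, m > b ≥ 0 and n₀ ≥ 0, one can construct a one-dimensional two-block system whose target is coverable if and only if the orbit of n₀ under n ↦ ⌈pn/q⌉ contains a number congruent to b modulo m.

### Idea of the proof

We take one idea from [14]: if strictly increasing maps are computed with possible losses and then undone with possible losses, the initial value is recovered only if no loss occurred. In [14] the map changes from step to step, so the stack must record which maps were used.

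We instead simulate a deterministic machine by iterating a *single* strictly increasing map. It then suffices to record the number of steps, which takes one block.

Conway [4] simulates register machines by maps n ↦ λ(n)·n with λ periodic, but these maps are not monotone. We replace them by

$$F(n)=\lambda(n)\cdot(1+\mu+\dots+\mu^{n-1})$$

for a suitable large μ. The second factor grows fast enough to make F strictly increasing. It also has the same p-adic valuation as n at every prime p used in the encoding, so F simulates the same machine. Both F and its inverse can be computed, with possible losses, using two further blocks.

## 2. Weak computation with few blocks

In Sections 2–5 the dimension is one. We adapt the classical notion of weak computation (see [11]) so that it counts blocks.

A *k-gadget* is a regular language G of instruction words with the following two properties. Starting from any stack w, and ignoring counter instructions:

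- every executable prefix of a word of G leads to a stack in $wB_k$;
- every executable word of G leads back to w.

A gadget never removes a symbol of w, so its effect on the counter does not depend on w.

We consider nondecreasing functions f: ℕ → ℕ ∪ {−∞}, with the conventions f(−∞) = −∞ and max ∅ = −∞. A gadget G *computes* f if, for every n, the largest counter value obtainable by executing a word of G from counter value n is f(n). Thus no execution returns more than f(n), and some execution returns exactly f(n) when f(n) ≥ 0.

Let $W_k$ be the class of nondecreasing functions computed by k-gadgets. Clearly $W_k\subseteq W_{k+1}$. The class $W_0$ contains $\mathrm{add}_c(n)=n+c$ and $\mathrm{sub}_c(n)=n-c$, where the latter is −∞ for n < c. All constructions below are effective.

**Lemma 4.** Let $g,h\in W_k$.

(a) The functions h ∘ g and max(g, h) belong to $W_k$.

(b) If g(n) < n for all n ∈ ℕ, then $W_{k+1}$ contains the function

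$$(g\triangleright h)(n)=\max\{h^j(0): j\in\mathbb N,\ g^j(n)\ge 0\}.$$

*Proof.* Let the k-gadgets G and H compute g and h.

(a) The languages GH and G ∪ H are k-gadgets. The first computes h ∘ g, because h is nondecreasing. The second computes max(g, h).

(b) Only values j ≤ n occur, so the maximum exists. It is nondecreasing in n because g is. Consider

$$\#\;(G\,a)^*\;\mathrm{reset}\;(a^{-1}H)^*\;\#^{-1}.$$

Every call of G or H starts and ends on a stack of the form w#aⁱ. The last instruction is executable only if i = 0, and it restores w. So this is a (k+1)-gadget, and a complete execution calls H exactly as often as G.

By (a), j calls of G are possible from n exactly when $g^j(n)\ge0$. After the reset, the largest result of j calls of H is $h^j(0)$. ∎

For integers m, m′ ≥ 1 and b, b′ ≥ 0, define

$$\langle m,b\to m',b'\rangle(n)=\max\{m'j+b' : j\in\mathbb N,\ mj+b\le n\}.$$

This function equals $\mathrm{add}_{b'}\circ(\mathrm{sub}_m\triangleright\mathrm{add}_{m'})\circ\mathrm{sub}_b$. Hence

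$$\langle m,b\to m',b'\rangle\in W_1. \tag{1}$$

For a set D ⊆ ℕ and a strictly increasing function f: ℕ → ℕ, put

$$\pi_D(n)=\max\{m\in D: m\le n\},\qquad f^\dagger(n)=\max\{m\in\mathbb N: f(m)\le n\}.$$

For m ∈ ℕ we have $m\le f^\dagger(n)$ if and only if f(m) ≤ n. In particular $f^\dagger(f(m))=m$.

**Lemma 5.** Let μ ≥ 2 be an integer and let $R_\mu(n)=\sum_{0\le i<n}\mu^i$. Then $R_\mu$ and $R_\mu^\dagger$ belong to $W_2$.

*Proof.* Let σ(n) = μn + 1, so that $R_\mu(j)=\sigma^j(0)$. By (1), both $\sigma=\langle1,0\to\mu,1\rangle$ and $\sigma^\dagger=\langle\mu,1\to1,0\rangle$ belong to $W_1$. Also $\sigma^\dagger(n)<n$.

By induction on j, we have $(\sigma^\dagger)^j(n)\ge m$ if and only if $n\ge\sigma^j(m)$, for all m ∈ ℕ. Thus $(\sigma^\dagger)^j(n)\ge0$ if and only if $R_\mu(j)\le n$. It follows that

$$R_\mu=\mathrm{sub}_1\triangleright\sigma,\qquad R_\mu^\dagger=\sigma^\dagger\triangleright\mathrm{add}_1 .$$

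Apply Lemma 4(b). ∎

## 3. Searching a tree with one more block

For Theorem 1(a) it would suffice to iterate one map and then undo the iteration. For Theorem 1(b) we need a depth-first search of a binary tree. We treat both at once.

Let $F_0,F_1:\mathbb N\to\mathbb N$ satisfy

$$F_0(n)\le F_1(n)<F_0(n+1)\quad\text{for all }n. \tag{2}$$

Both functions are then strictly increasing. The case $F_0=F_1$ is allowed.

Fix a set D ⊆ ℕ and a number $n_\varepsilon\in\mathbb N$. For u ∈ {0,1}\* and e ∈ {0,1}, define $n_{ue}=F_e(n_u)$. An infinite binary sequence β is *safe* if $n_u\notin D$ for every finite prefix u of β. We order infinite sequences lexicographically, with 0 < 1.

Suppose that $F_0,F_1,F_0^\dagger,F_1^\dagger,\pi_D\in W_k$, and write G[f] for a k-gadget computing f. The *search system* has four main states s, in, out and t, connected as follows.

| Rule | From → to | Instruction words | Purpose |
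|---|---|---|---|
| 0 | s → in | $\#\ +^{n_\varepsilon}$ | start at the root |
| 1 | in → in | $a\ G[F_0]$ | enter the first child |
| 2 | in → out | $G[\pi_D]$ | turn back at a node in D |
| 3 | out → in | $a^{-1}\ G[F_0^\dagger]\ G[F_1]\ a$ | move to the second child |
| 4 | out → out | $a^{-1}\ G[F_1^\dagger]$ | return to the parent |
| 5 | out → t | $\#^{-1}\ -^{n_\varepsilon}$ | finish at the root |

Each rule is implemented by a trim finite automaton with fresh states. In the states in and out, the stack has the form #aʰ. Gadgets are called only on such stacks, so this is a (k+1)-block system.

Write in(h, n) for the configuration (in, #aʰ, n), and likewise out(h, n).

**Lemma 6.**

(i) Let β be safe, and let u be a prefix of β. Then t is not coverable from $\mathrm{in}(|u|,n_u)$.

(ii) Let u ∈ {0,1}\*. Suppose that $n_v\notin D$ for every proper prefix v of u, and that no sequence $\beta\ge u0^\omega$ is safe. Then t is coverable from $\mathrm{in}(|u|,n_u)$.

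In particular, taking u = ε, the state t is coverable from (s, ε, 0) if and only if there is no safe sequence.

*Proof of (i).* Let $x_h=n_v$, where v is the prefix of β of length h. Then $x_h\notin D$ and $x_{h+1}\in\{F_0(x_h),F_1(x_h)\}$.

Call in(h, n) *low* if $n\le x_h$. Call out(h, n) *low* if $n<x_h$. The starting configuration is low. We show that Rules 1–4 lead from low configurations to low configurations, whatever losses occur in the gadgets. In each case n′ denotes the resulting counter value.

*Rule 1, from in(h, n).* We have $n'\le F_0(n)\le F_0(x_h)\le x_{h+1}$. So in(h+1, n′) is low.

*Rule 2, from in(h, n).* We have $n'\le\pi_D(x_h)<x_h$, because $x_h\notin D$. So out(h, n′) is low.

*Rule 3, from out(h+1, n).* Let m be the counter value between the two gadgets. Then $n'\le F_1(m)$ and

$$F_0(m)\le n<x_{h+1}\le F_1(x_h)<F_0(x_h+1).$$

Hence $m\le x_h$.

- If $m<x_h$, then $F_1(m)<F_0(m+1)\le F_0(x_h)\le x_{h+1}$.
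- If $m=x_h$, the display gives $F_0(x_h)<x_{h+1}$, and therefore $x_{h+1}=F_1(x_h)=F_1(m)$.

In both cases $n'\le x_{h+1}$, so in(h+1, n′) is low.

*Rule 4, from out(h+1, n).* We have $F_1(n')\le n<x_{h+1}\le F_1(x_h)$. Hence $n'<x_h$, and out(h, n′) is low.

Rule 5 can be completed only from out(0, n) with $n\ge n_\varepsilon=x_0$. Such a configuration is not low, so t is never reached.

*Proof of (ii).* Here we let every gadget return its exact value.

Let X ⊆ ℕ be the least set that contains D and that contains n whenever it contains both $F_0(n)$ and $F_1(n)$. We claim that

$$\mathrm{in}(h,n)\to^*\mathrm{out}(h,n)\quad\text{for all }n\in X\text{ and }h\in\mathbb N. \tag{3}$$

We argue by induction on the definition of X. If n ∈ D, use Rule 2. Otherwise, Rules 1, 3 and 4 and the induction hypothesis give

$$\begin{aligned}\mathrm{in}(h,n)&\to^*\mathrm{in}(h+1,F_0(n))\to^*\mathrm{out}(h+1,F_0(n))\\&\to^*\mathrm{in}(h+1,F_1(n))\to^*\mathrm{out}(h+1,F_1(n))\to^*\mathrm{out}(h,n).\end{aligned}$$

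This proves (3).

If n ∉ X, then n ∉ D and at least one of $F_0(n)$, $F_1(n)$ lies outside X. Consequently, a word z extends to a safe sequence whenever $n_z\notin X$ and $n_v\notin D$ for all proper prefixes v of z.

Apply this to z = u, and to z = v1 for each prefix v0 of u. All proper prefixes of such a z are proper prefixes of u, and all infinite extensions of z are at least $u0^\omega$. The hypotheses therefore force $n_z\in X$.

By (3), we can reach $\mathrm{out}(|u|,n_u)$. Now let ve be a prefix of u, with e ∈ {0,1}. From $\mathrm{out}(|v|+1,n_{ve})$ we can reach $\mathrm{out}(|v|,n_v)$ as follows.

- If e = 1, use Rule 4.
- If e = 0, use Rule 3, then (3) for $n_{v1}\in X$, then Rule 4.

Repeating this leads to $\mathrm{out}(0,n_\varepsilon)$, and Rule 5 leads to t. ∎

## 4. Simulating register machines by increasing maps

### Two arithmetic lemmas

Write $v_p$ for the p-adic valuation. The first lemma is the classical lifting-the-exponent lemma.

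**Lemma 7.** Let p be an odd prime, and let μ ≥ 2 satisfy μ ≡ 1 (mod p). Then $v_p(R_\mu(n))=v_p(n)$ for all n ≥ 1.

*Proof.* We use induction on n, for all such μ simultaneously. Since $R_\mu(n)\equiv n\pmod p$, the claim holds if p ∤ n.

Otherwise write n = pm and μ = 1 + cp. Then $\mu^i\equiv1+icp\pmod{p^2}$. As p is odd,

$$R_\mu(p)\equiv p+cp\cdot\frac{p(p-1)}2\equiv p\pmod{p^2}.$$

So $v_p(R_\mu(p))=1$. The claim follows from $R_\mu(pm)=R_\mu(p)\,R_{\mu^p}(m)$ and the induction hypothesis. ∎

Fix an integer P ≥ 2, and write $R=R_\mu$ with μ = P² + 1. Call λ: ℕ → ℚ a *P-multiplier* if, for all n ∈ ℕ,

$$\lambda(n+P)=\lambda(n),\qquad 1/P\le\lambda(n)\le P,\qquad \lambda(n)\,n\in\mathbb N .$$

Put $F_\lambda(n)=\lambda(n)R(n)$.

**Lemma 8.** Let λ and λ′ be P-multipliers.

(a) $F_\lambda$ maps ℕ to ℕ, and $F_\lambda(n)<F_{\lambda'}(n+1)$ for all n. In particular, $F_\lambda$ is strictly increasing.

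(b) $F_\lambda$ and $F_\lambda^\dagger$ belong to $W_2$.

*Proof.* (a) Since μ ≡ 1 (mod P), we have

$$R(n)\equiv n\pmod P. \tag{4}$$

Thus $F_\lambda(n)=\lambda(R(n))\,R(n)\in\mathbb N$. Moreover, R(n+1) = μR(n) + 1 > P²R(n). Hence

$$F_\lambda(n)\le P\,R(n)<R(n+1)/P\le F_{\lambda'}(n+1).$$

(b) For 0 ≤ i < P, put $\lambda_i=\lambda(i)$. Both $\lambda_i\,i$ and $\lambda_i\,(P+i)$ are natural numbers, so $\lambda_iP$ is a positive integer. By (1), the following functions belong to $W_1$:

$$\rho_i=\langle P,i\to P,i\rangle,\qquad \alpha_i=\langle P,i\to\lambda_iP,\lambda_ii\rangle,\qquad \delta_i=\langle\lambda_iP,\lambda_ii\to P,i\rangle .$$

With all congruences taken modulo P, they act as follows:

- $\rho_i(n)$ is the largest natural number m ≤ n with m ≡ i;
- $\alpha_i(y)=\lambda_iy$ for every natural number y ≡ i;
- $\delta_i(n)$ is the largest natural number y ≡ i with $\lambda_iy\le n$.

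We claim that

$$F_\lambda=\max_{0\le i<P}\ \alpha_i\circ R\circ\rho_i,\qquad F_\lambda^\dagger=\max_{0\le i<P}\ \rho_i\circ R^\dagger\circ\delta_i . \tag{5}$$

For the first identity, let $m=\rho_i(n)$. If m = −∞, the i-th term is −∞. Otherwise R(m) ≡ i by (4), and the term equals $\lambda_iR(m)=F_\lambda(m)$. By (a) this is at most $F_\lambda(n)$, with equality when i ≡ n.

For the second identity, let m ∈ ℕ with m ≡ i. Since R(m) ≡ i,

$$m\le R^\dagger(\delta_i(n))\iff R(m)\le\delta_i(n)\iff\lambda_iR(m)\le n\iff F_\lambda(m)\le n .$$

So the i-th term is the largest m ≡ i with $F_\lambda(m)\le n$. The maximum over i is $F_\lambda^\dagger(n)$.

Part (b) now follows from (5), Lemma 5 and Lemma 4(a). ∎

### The encoding

A *register machine with choice* has finitely many registers over ℕ and labels 1, …, L. One label is initial and one is halting. Each non-halting label ℓ carries one instruction of the following kinds:

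- *increment:* increment x and go to ℓ′;
- *test:* if x > 0, decrement x and go to ℓ′; otherwise go to ℓ″;
- *choice:* go to ℓ₀ or to ℓ₁, where ℓ₀ < ℓ₁.

Each configuration C has successors next₀(C) and next₁(C). At a choice, they go to ℓ₀ and ℓ₁ respectively. At all other labels they coincide. A halting configuration is its own successor.

The machine starts at the initial label with all registers zero. Every infinite binary sequence determines a run, by using one bit at every step. For machines without choice instructions, halting is undecidable [12].

Following Conway [4], choose pairwise distinct primes $p_1<\dots<p_L$ for the labels and $q_x$ for the registers. We take all of them odd, and let P be their product.

A number n ≥ 1 *represents* a configuration with label ℓ if:

- $v_{p_\ell}(n)=1$;
- no other label prime divides n;
- $v_{q_x}(n)$ is the value of x, for every register x.

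Primes that do not divide P may occur in n arbitrarily.

For e ∈ {0,1} and n ∈ ℕ, define $\lambda_e(n)$ as follows. If exactly one label prime $p_\ell$ divides n, and ℓ is not halting, put

$$\lambda_e(n)=\begin{cases}q_xp_{\ell'}/p_\ell&\text{if }\ell\text{ increments }x,\\ p_{\ell'}/(q_xp_\ell)&\text{if }\ell\text{ tests }x\text{ and }q_x\mid n,\\ p_{\ell''}/p_\ell&\text{if }\ell\text{ tests }x\text{ and }q_x\nmid n,\\ p_{\ell_e}/p_\ell&\text{if }\ell\text{ is a choice.}\end{cases}$$

In all other cases put $\lambda_e(n)=1$.

The case that applies depends only on n mod P. Every displayed numerator and denominator divides P, and the denominator also divides n. Hence λ₀ and λ₁ are P-multipliers. Since ℓ₀ < ℓ₁ at every choice, λ₀ ≤ λ₁.

Now let $F_e=F_{\lambda_e}$. Let $n_\varepsilon$ be the prime of the initial label, and let D be the set of multiples of the prime $p_{\rm halt}$ of the halting label.

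**Lemma 9.** These data satisfy (2), and $F_0,F_1,F_0^\dagger,F_1^\dagger,\pi_D\in W_2$. A sequence is safe if and only if the run it determines never halts.

*Proof.* Condition (2) follows from λ₀ ≤ λ₁ and Lemma 8(a). Membership in $W_2$ follows from Lemma 8(b) and from $\pi_D=\langle p_{\rm halt},0\to p_{\rm halt},0\rangle$.

Suppose that n represents C. By construction, $\lambda_e(n)\,n$ represents $\mathrm{next}_e(C)$. Every prime p dividing P is odd and divides μ − 1 = P². Lemma 7 therefore gives

$$v_p(F_e(n))=v_p(\lambda_e(n))+v_p(R(n))=v_p(\lambda_e(n)\,n).$$

So $F_e(n)$ also represents $\mathrm{next}_e(C)$.

The number $n_\varepsilon$ represents the initial configuration. By induction, $n_u$ represents the configuration reached with the bits u. That configuration is halting exactly when $n_u\in D$. ∎

By Lemma 9 and Section 3, every register machine with choice effectively yields a one-dimensional **three-block** search system.

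## 5. Proof of Theorem 1

**Part (a).** Take a machine without choice instructions. All binary sequences determine the same run. By Lemmas 6 and 9, the state t of the search system is coverable from (s, ε, 0) if and only if the machine halts.

**Part (b).** Fix a recursively enumerable, undecidable set K ⊆ ℕ, and an algorithm enumerating it. Consider the following program.

> For j = 0, 1, 2, …: choose a bit $c_j$ and store it. Halt if some i ≤ j has $c_i=1$ and is output during the first j steps of the enumeration of K.

Register machines compute all recursive functions [12], so this program can be implemented as a register machine with choice. We use a single choice instruction, executed once per round, whose branch $\ell_e$ sets $c_j=e$. Let V be the search system of this machine, and let q be its state in.

A run that chooses $c_i=1$ for some i ∈ K eventually halts. Every other run goes through all the rounds and never halts.

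Define a binary sequence β\* step by step, along the run it determines. Its bit is 0 at each step that chooses some $c_i$ with i ∈ K. Its bit is 1 at every other step. Then β\* is safe.

No sequence β > β\* is safe. Indeed, at the first position where they differ, β\* has 0 and β has 1. The two runs agree up to that step, so the run of β chooses $c_i=1$ for some i ∈ K.

Let v be a finite prefix of β\*. We claim that

$$t\text{ is coverable from }\mathrm{in}(|v|+1,\,n_{v1})\iff v0\text{ is a prefix of }\beta^*. \tag{6}$$

If v1 is a prefix of β\*, then t is not coverable, by Lemma 6(i).

If v0 is a prefix of β\*, then every sequence $\beta\ge v10^\omega$ exceeds β\* and is therefore not safe. Every proper prefix z of v1 is a prefix of β\*, so $n_z\notin D$. Lemma 6(ii) shows that t is coverable. This proves (6).

The number $n_{v1}$ is computable from v. By (6), an algorithm for the problem in part (b) would compute β\* bit by bit. Running the machine on β\* would then decide K, because that run chooses $c_i=0$ exactly when i ∈ K. This is a contradiction. ∎

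## 6. Proof of Theorem 2

### The undecidable cases

Undecidability persists when d, r or k increases. So it suffices to treat (d, r, k) = (1, 1, 3), (2, 2, 1) and (2, 1, 2). The first is Theorem 1(a).

For the other two we use the following undecidable problem [12]: does a given two-counter machine with zero tests, started with both counters zero, reach its final state with both counters zero? Both reductions use the standard device of replacing zero tests by resets and checking a conserved sum at the end.

Let E be the total amount erased by resets so far. All the replaced zero tests were correct if and only if E = 0.

**The case (2, 2, 1)** (compare [1]). Start by pushing #. Keep the two machine counters in x and y, and replace their zero tests by resets. Push an a with every increment and pop an a with every decrement.

After each simulated instruction, the stack is $\#a^{x+y+E}$. From the final state of the machine, move to the target with #⁻¹. This succeeds exactly when x = y = E = 0.

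**The case (2, 1, 2).** Only x is resettable. Start with $\#\,(a\ +_y)^*\,\#$. This produces the stack $\#a^N\#$ and the values x = 0 and y = N, for an arbitrary N.

Keep the first machine counter in the top block, with the exact zero test #⁻¹#. Keep the second in x, and simulate

- an increment by $-_y\ +_x$,
- a decrement by $-_x\ +_y$,
- a zero test by $\mathrm{reset}_x$.

After each simulated instruction, x + y + E = N. From the final state of the machine, move to the target with

$$\#^{-1}\,(a^{-1}\ -_y)^*\,\#^{-1}.$$

This succeeds exactly when the top block is empty and y ≥ N. The second condition is equivalent to x = E = 0. So every run to the target yields the required machine run. Conversely, any such machine run can be simulated by choosing N at least as large as every value of its second counter.

### The decidable case r = k = 1

We use two published results.

- **Reinhardt [13]; see also Bonnet [3].** Reachability between two given configurations is decidable for vector addition systems with states in which one counter may be tested for zero.
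- **Valk and Jantzen [15].** Let U ⊆ ℕᵈ be upward closed. Given an algorithm that decides, for each v ∈ (ℕ ∪ {ω})ᵈ, whether U contains a vector n ≤ v, one can compute the finitely many minimal elements of U.

Take a d-dimensional one-block system in which no counter other than x is reset. Replace the stack by an extra counter z, and record in the control state whether # is present. Popping # becomes a zero test of z. Add a fresh target t, entered from the old target, with a loop that decrements z. The question is now whether t can be reached with z = 0.

Let Q be the new set of states, and let C = Q × ℕᵈ be the set of configurations with z = 0. Order C by equality of states and the componentwise order on vectors.

For c, c′ ∈ C, write c ⇒ c′ if c′ is reached from c either by a single zero test or by a possibly empty run without zero tests. Zero tests occur only at z = 0, so every run between elements of C splits into ⇒-steps.

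Increments, decrements and resets are monotone. Hence, for upward-closed U ⊆ C, the set

$$\mathrm{Pre}(U)=\{c\in C: c\Rightarrow c'\text{ for some }c'\in U\}$$

is upward closed. It also contains U.

We show that the minimal elements of Pre(U) are computable from those of U. By Valk and Jantzen, it suffices to decide, given q ∈ Q and v ∈ (ℕ ∪ {ω})ᵈ, whether (q, n) ∈ Pre(U) for some n ≤ v.

A single zero test from q to q′ witnesses this exactly when U has a minimal element (q′, m) with m ≤ v. For runs without zero tests, modify the machine as follows.

1. Delete all transitions that test z.
2. Add an initial phase that produces an arbitrary vector n ≤ v, leaves z = 0, and enters q.
3. Add a final state in which the d original counters, but not z, can be decremented freely. For each minimal element (q′, m) of U, add a path from q′ to this state that subtracts m.
4. As in [1], replace each reset of x by a loop decrementing x, followed by a zero test of x.

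A suitable run exists if and only if the modified machine can reach its final state with all d + 1 counters zero. This machine has no resets and tests only x. So the question is decidable by Reinhardt's theorem.

Finally, put $U_0=\{t\}\times\mathbb N^d$ and $U_{j+1}=\mathrm{Pre}(U_j)$. By Dickson's lemma, this increasing sequence of upward-closed sets stabilises. We detect stabilisation by comparing minimal elements. The target is coverable exactly when the initial configuration lies in the limit. ∎

## 7. The remaining case

*Proof of Proposition 3.* Let T(n) = ⌈pn/q⌉. Since p > q, the map T is strictly increasing. From T(qj + i) = pj + T(i) we obtain

$$T=\max_{0\le i<q}\langle q,i\to p,T(i)\rangle,\qquad T^\dagger=\max_{0\le i<q}\langle p,T(i)\to q,i\rangle .$$

Let D = b + mℕ, so that $\pi_D=\langle m,b\to m,b\rangle$. All three functions belong to $W_1$, by (1) and Lemma 4(a).

Apply Section 3 with k = 1, $F_0=F_1=T$ and $n_\varepsilon=n_0$. The search system has two blocks. A safe sequence exists exactly when the orbit of n₀ avoids D, so Lemma 6 gives the claim. ∎

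We know of no algorithm for this orbit problem. For p/q = 3/2 and the class 3 modulo 4, it is the iteration that arises in Mahler's 3/2 problem [10]; see also [16, Appendix C.1]. If every positive orbit meets that class, then there is no real ξ > 0 for which all the numbers ξ(3/2)ʲ have fractional part below 1/2.

Proposition 3 does not show that two blocks give undecidability. For one-dimensional systems, the least number of blocks at which coverability becomes undecidable is therefore two or three, and we leave open which it is.
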